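\documentclass[10pt,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Scaling law for the dimension of spatiotemporal chaos in low-loss Kerr comb generators and fiber cavities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the Lugiato-Lefever equation indicate that the Yorke-Kaplan dimension of the chaos in Kerr microresonators and fiber cavities grows in proportion to the cavity length. We prove a bound of this form with an explicit slope. For any length $L$, when the losses $\alpha$ and the pump amplitude $S$ tend to zero at a fixed ratio, every trajectory has dimension at most $(1+o(1))LS^3/\alpha^4$, uniformly in the detuning. In a long cavity the resonant homogeneous state reaches the fraction $4/(3\pi)$ of this value, so the scaling is optimal. The proof rests on an inequality for the periodic focusing nonlinear Schr\"odinger equation: at mean intensity $\rho$, the positive Lyapunov exponents add up to at most $L\rho^{3/2}$.
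\end{abstract}

\maketitle

Strongly pumped microresonators and fiber rings emit fields that are irregular in both the fast and the slow time \cite{Chembo,Anderson}. Liu {\it et al.} \cite{Liu} computed Lyapunov spectra of this regime in the Lugiato-Lefever equation (LLE, \cite{LL}). They found, for one set of parameters, that the Yorke-Kaplan dimension $D_{YK}$ is linear in the system size, as Ruelle's picture of extensive chaos predicts \cite{Ruelle}. Its growth with the pump was computed there and in \cite{Coulibaly}. However, simulations cover only some trajectories and some parameters. On the rigorous side, Ghidaglia \cite{Ghidaglia} proved that the attractor has finite dimension, and its compactness and regularity were established in \cite{Wang,Goubet}. The a priori estimates behind these results allow all the stored energy to gather in one pulse, whose peak intensity grows like $L^2$, so they do not lead to a bound linear in $L$. Dimension estimates of optimal order in the damping are known for wave equations \cite{IKZ}. We know of none for the LLE.

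In this letter, we determine how the largest possible $D_{YK}$ scales with the length, the pump and the losses in the low-loss limit. The upper and lower constants differ by the factor $3\pi/4$ in a long cavity. For this purpose, we use the integrability of the lossless equation. It is classical that the instabilities of its periodic solutions are associated with complex double points of the Zakharov-Shabat spectrum, and that Darboux transformations at these points generate the homoclinic orbits \cite{EFM,LiMcL,McLO}. We show that the mean intensity alone bounds the sum of the heights of these points, and through it the growth of volumes of every dimension. No finite-gap or genericity assumption is made.

With the normalization of \cite{Liu}, the model is
\begin{equation}
\partial_t\psi=S-(\alpha+i\delta)\psi+\frac i2\partial_\tau^2\psi+i|\psi|^2\psi,
\qquad \psi(t,\tau+L)=\psi(t,\tau).
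\label{LLE}
\end{equation}
Here $S\ge0$ is the pump amplitude, $\alpha>0$ measures the losses and $\delta$ is the detuning. Initial conditions belong to the Sobolev space $H^2$ of the ring, and perturbations to $H^1$, regarded as a real Hilbert space. We write $\langle f\rangle=L^{-1}\int_0^Lf\,d\tau$, and $\rho=\langle|\psi|^2\rangle$ is the mean intracavity intensity. A bar over $\rho^{3/2}$ denotes the upper limit of its time average.

For a bounded operator $A$, let $s_j(A)$ be the infimum of its norms on subspaces of codimension $j-1$. The product $\omega_n=s_1\cdots s_n$ is the largest expansion factor of $n$-volumes, and it is submultiplicative \cite{Temam}. For the linearized flow along a solution, set $\Lambda_0=0$ and $\Lambda_n=\limsup_{t\to\infty}t^{-1}\log\omega_n$. When the Lyapunov exponents exist, $\Lambda_n=\lambda_1+\dots+\lambda_n$. We interpolate $n\mapsto\Lambda_n$ linearly and define $D_{YK}$ as the last point at which it is nonnegative. This is the usual expression $p+\Lambda_p/|\lambda_{p+1}|$.

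\medskip\noindent{\bf Theorem.} {\it Fix $L>0$ and $\rho_0>0$.

(i) For every $\varepsilon>0$ there is $\alpha_0>0$ with the following property. If $\alpha<\alpha_0$, $S^2\le\rho_0\alpha^2$ and $\delta\in\mathbb R$, then every solution of Eq.~(\ref{LLE}) satisfies $\Lambda_n\le L\,\overline{\rho^{3/2}}+\varepsilon-n\alpha$ for all $n$. Consequently
\begin{equation}
D_{YK}\le\frac{L\,\overline{\rho^{3/2}}+\varepsilon}{\alpha}\le\frac{LS^3}{\alpha^4}+\frac{\varepsilon}{\alpha}.
\label{upper}
\end{equation}
The last expression also bounds the fractal dimension of the global attractor in $H^1$.

(ii) Let $S^2=\rho_0\alpha^2$ and fix $0<\delta\le\rho_0$. As $\alpha\to0$, there is a homogeneous steady state (HSS) with $\rho\to\delta$ and
\begin{equation}
\liminf_{\alpha\to0}\ \alpha D_{YK}\ge\frac{4}{3\pi}L\delta^{3/2}-2\delta .
\label{lower}
\end{equation}}

In particular, let $D_{\max}$ be the supremum of $D_{YK}$ over all detunings and all solutions, with $S^2=\rho_0\alpha^2$. Taking $\delta=\rho_0$ in (ii) gives
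\begin{equation}
\frac4{3\pi}-\frac{2}{L\sqrt{\rho_0}}\le\liminf_{\alpha\to0}\frac{D_{\max}}{LS^3/\alpha^4}\le\limsup_{\alpha\to0}\frac{D_{\max}}{LS^3/\alpha^4}\le1 .
\label{law}
\end{equation}

To prove (i), we first confine the dynamics to a set that does not depend on $\alpha$ or $\delta$. The field $u=e^{i\delta t}\psi$ obeys
\begin{equation}
u_t=\frac i2u_{\tau\tau}+i|u|^2u-\alpha u+Se^{i\delta t}.
\label{rot}
\end{equation}
For $\alpha=S=0$ this is the nonlinear Schr\"odinger equation (NLSE), which conserves $\rho$ and \cite{ZS}
\[
I=\int_0^L\Big(|u_{\tau\tau}|^2-6|u|^2|u_\tau|^2-\big[(|u|^2)_\tau\big]^2+2|u|^6\Big)d\tau .
\]
From now on $\alpha\le1$ and $S^2\le\rho_0\alpha^2$. In the estimates for Eq.~(\ref{rot}), $C$ denotes constants that depend only on $L$ and $\rho_0$. Differential identities are derived for smooth solutions and extend by approximation.

Since $\dot\rho\le-2\alpha\rho+2S\sqrt\rho$, we have $\limsup\rho\le S^2/\alpha^2$, and the region $\rho\le2\rho_0$ is absorbing and forward invariant. In this region put $y=\|u_{\tau\tau}\|_{L^2}$. Interpolation gives $\|u\|_\infty^2\le C(1+y^{1/2})$ and $\|u_\tau\|_{L^2}^2\le Cy$. The quartic and sextic terms of $I$ are therefore $O(1+y^{3/2})$, and the losses contribute $-2\alpha y^2+\alpha\,O(1+y^{3/2})$ to $\dot I$. The pump contributes at most $CS\int(|u||u_\tau|^2+|u|^5)\le C\alpha(1+y^{5/4})$. Hence $\dot I\le\alpha(C_0-I)$ with $C_0=C_0(L,\rho_0)$, and every solution enters and remains in
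\[
\mathcal K=\{u\in H^2:\ \rho\le2\rho_0,\ I\le C_0+1\}.
\]
This set is bounded in $H^2$ and invariant under the NLSE. We give it the $H^1$ topology, in which it is compact because $I$ is lower semicontinuous.

Next, we write a perturbation of $\psi$ as $e^{-(\alpha+i\delta)t}v$. Then
\begin{equation}
v_t=-i\mathcal Hv,\qquad \mathcal Hv=-\tfrac12v_{\tau\tau}-2|u|^2v-u^2\bar v .
\label{lin}
\end{equation}
Let $A_t$ be the propagator of Eq.~(\ref{lin}). As $\mathcal H$ is symmetric for the real $L^2$ product, $A_t$ preserves $\Omega(v,w)=\im\int\bar vw\,d\tau$. Following \cite{Ghidaglia}, we measure $v$ with the form
\[
q_u(v)=\int_0^L\Big(\tfrac12|v_\tau|^2+\kappa|v|^2-2|u|^2|v|^2-\re(\bar u^2v^2)\Big)d\tau ,
\]
where $\kappa$ is so large that $q_u$ is equivalent to the squared $H^1$ norm, uniformly on $\mathcal K$. Singular values and orthogonality will refer to these forms. Along Eq.~(\ref{lin}),
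\[
\frac{d}{dt}q_u(v)=\int_0^L\Big(2\kappa\im(\bar u^2v^2)-2(|u|^2)_t|v|^2-\re\big[(\bar u^2)_tv^2\big]\Big)d\tau .
\]
On $\mathcal K$ we have $\|u_t\|_{L^2}\le C$, so the right side is at most $C\|v\|_{L^4}^2\le C\|v\|_{H^{1/4}}^2$. The norm of $A_t$ is at most $Ce^{Ct}$ on $L^2$ and on $H^1$, hence also on $H^{1/4}$. Therefore, for $0\le t\le T$,
\begin{equation}
q_{u(t)}(A_tv)\le q_{u(0)}(v)+C_T\|v\|_{H^{1/4}}^2,\qquad \log s_j(A_t)\le C_T\,j^{-3/2}.
\label{tail}
\end{equation}
The second inequality follows from the first by the min-max principle, since the eigenvalues of the $H^{1/4}$ form relative to the $H^1$ form are $O(j^{-3/2})$.

The dimension will be of order $1/\alpha$, so we must control volumes of all dimensions at once. We thus introduce
\[
F(A)=\sup_{n\ge0}\log\omega_n(A)=\sum_j\log^+s_j(A),\qquad F(AB)\le F(A)+F(B).
\]
By Eq.~(\ref{tail}), the series for $F(A_T)$ converges uniformly. For a cocycle over an ergodic measure $m$, put $\Phi=\lim_{t\to\infty} t^{-1}\int F(A_t)\,dm$, with $t$ an integer. By subadditivity this limit is an infimum, and by Kingman's theorem it equals $\lim t^{-1}F(A_t)$ almost everywhere. It dominates the sum of the positive Lyapunov exponents. The central estimate is the following.

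\medskip\noindent{\bf Proposition.} {\it Let $m$ be an ergodic invariant probability measure on $\mathcal K$ for the time-one map of the NLSE, and let $\rho$ be its mean intensity. Then $\Phi(A)\le L\rho^{3/2}$.}
\medskip

Part (i) follows from it. We use the semi-uniform ergodic theorem \cite{Schreiber,SturmanStark}: if $f_t$ is a subadditive sequence of continuous functions over a continuous map of a compact metric space, and $\lim t^{-1}\int f_t\,dm\le0$ for every ergodic $m$, then $\limsup t^{-1}\max f_t\le0$. For the NLSE, $f_t=F(A_t)-tL\rho^{3/2}$ is subadditive, and it is continuous on $\mathcal K$ by Eq.~(\ref{tail}). Hence there is $T$ such that $F(A_T)\le T(L\rho^{3/2}+\varepsilon/2)$ on all of $\mathcal K$.

Now keep $T$ fixed and compare Eq.~(\ref{rot}) with the NLSE, starting from the same point of $\mathcal K$. The space $H^1$ is an algebra, and the two extra terms are $O(\alpha)$ in $H^1$, whatever the detuning and the phase of the pump. By Gronwall's lemma, the two solutions, their forms $q_u$ and their propagators differ by $O(\alpha)$ on $[0,T]$. So does each $s_j$, and Eq.~(\ref{tail}) controls the tail of the series for $F$. For $\alpha<\alpha_0$, every segment of length $T$ of an LLE trajectory in $\mathcal K$ therefore satisfies $F\le\int(L\rho^{3/2}+\varepsilon)\,dt$. Adding the segments and restoring the factor $e^{-\alpha t}$, we find that the linearized LLE obeys
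\begin{equation}
\log\omega_n\le\int_0^t\big(L\rho^{3/2}+\varepsilon\big)dt'-n\alpha t+C_{n,T}
\label{uniform}
\end{equation}
in the usual $H^1$ norm, for all initial conditions in $\mathcal K$. This gives the bound on $\Lambda_n$ and Eq.~(\ref{upper}). The global attractor is compact in $H^2$ \cite{Wang,Goubet}, so it lies in $\mathcal K$, and $\rho\le S^2/\alpha^2$ on it. The fractal dimension of a compact invariant set of a continuously differentiable map is at most the Yorke-Kaplan dimension formed from the suprema of $\omega_n$ over that set \cite{CI}. The last claim of (i) thus follows from Eq.~(\ref{uniform}).

In what follows, we prove the Proposition, so $u$ solves the NLSE. This equation is the compatibility condition of $\phi_\tau=U\phi$ and $\phi_t=V\phi$ \cite{ZS}, where
\[
U=\begin{pmatrix}-iz&u\\-\bar u&iz\end{pmatrix},\qquad
V=zU+\frac i2\begin{pmatrix}|u|^2&u_\tau\\ \bar u_\tau&-|u|^2\end{pmatrix},\qquad z=\xi+i\eta .
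\]
Let $W(\tau,z)$ solve $W_\tau=UW$ with $W(0,z)=1$. Define the monodromy matrix, its trace and its traceless part by
\[
M(z)=W(L,z),\qquad\Delta=\tr M,\qquad N=M-\Delta/2 .
\]
They are entire functions of exponential type, and $M(\bar z)=\sigma_2\overline{M(z)}\sigma_2$, where $\sigma_k$ are the Pauli matrices. Moving the base point to $\tau$ replaces $N$ by the periodic matrix $N(\tau,z)=WN(z)W^{-1}$. If $Y_t=V|_{\tau=0}Y$ and $Y=1$ at $t=0$, then
\begin{equation}
M|_t=Y\,M|_0\,Y^{-1}.
\label{conj}
\end{equation}
We call {\it double points} the zeros of the matrix $N$. There $M=\pm1$, because $\det M=1$. Let $z_j=\xi_j+i\eta_j$ be the double points with $\eta_j\ge0$, and let $m_j$ be the order to which all entries of $N$ vanish at $z_j$. These data depend neither on time nor on the base point.

For a nonzero solution $\phi$ of the Lax pair, put $g=\log|\phi|^2$ and $\chi=2\eta\phi_1\bar\phi_2/|\phi|^2$. Direct differentiation gives
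\begin{equation}
g_\tau=2\eta\,\frac{|\phi_1|^2-|\phi_2|^2}{|\phi|^2},\qquad
g_{\tau\tau}=|u+2\chi|^2-|u|^2,\qquad
g_t=2\xi g_\tau+2\im(\bar u\chi).
\label{g}
\end{equation}
The last two identities control, respectively, the heights of the double points and their growth rates.

\medskip\noindent{\bf Lemma 1.} {\it For every periodic $u\in H^2$, one has $\sum_jm_j\eta_j\le L\rho/4$.}

\smallskip\noindent{\it Proof.} Take any finite list $\zeta_1,\dots,\zeta_n$ of double points with positive imaginary part, in which $z_j$ occurs at most $m_j$ times. The entry $M_{21}$ vanishes on this list, counting repetitions, and $M_{11}(\zeta_l)=\pm1$.

Let $\phi$ solve $\phi_\tau=U\phi$ at $z=\zeta_1$ with $\phi(0)=(1,0)^{\mathsf T}$. Then $\phi(L)=\pm\phi(0)$, so $g$ and $\chi$ are periodic. The Darboux matrix \cite{MatveevSalle}
\[
\Gamma(\tau,z)=1-\frac{\zeta_1-\bar\zeta_1}{z-\bar\zeta_1}\,\frac{\phi\phi^\dagger}{|\phi|^2}
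\]
maps solutions for the potential $u$ to solutions for the periodic potential $u+2\chi$. At $\tau=0$ and $\tau=L$ it equals $\mathrm{diag}(\beta,1)$, with $\beta=(z-\zeta_1)/(z-\bar\zeta_1)$. The new monodromy matrix therefore has the same entry $M_{11}$, while $M_{21}$ is divided by $\beta$ and still vanishes on $\zeta_2,\dots,\zeta_n$. We may thus repeat the construction at $\zeta_2$ with the new potential, and so on.

Let $\tilde u$ be the final potential and $\Theta$ the sum of the $n$ functions $g$. By Eq.~(\ref{g}),
\[
\Theta(0)=\Theta(L)=0,\qquad\Theta_\tau(0)=2\sum_l\im\zeta_l,\qquad\Theta_{\tau\tau}=|\tilde u|^2-|u|^2\ge-|u|^2 .
\]
Taylor's formula gives $2L\sum_l\im\zeta_l\le\int_0^L(L-\tau)|u(\tau)|^2d\tau$. The same inequality holds for every translate of $u$. The average of its right side over the translates is $L^2\rho/2$. \hfill$\square$
\medskip

The constant $1/4$ is optimal. Indeed, $u=\sqrt\rho$ has double points at the heights $(\rho-\pi^2j^2/L^2)^{1/2}$, $1\le j<L\sqrt\rho/\pi$, whose sum is asymptotic to $L\rho/4$ for large $L$.

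\medskip\noindent{\bf Lemma 2.} {\it At every double point, $\log\|Y(t,z_j)\|\le\eta_j\sqrt\rho\;t+2\eta_jL$ for $t\ge0$.}

\smallskip\noindent{\it Proof.} Since $M(z_j)=\pm1$, the function $g$ is periodic in $\tau$ for every solution $\phi$. Average the last identity of Eq.~(\ref{g}) and use $|\chi|\le\eta_j$. This gives $d\langle g\rangle/dt\le2\eta_j\langle|u|\rangle\le2\eta_j\sqrt\rho$. The first identity gives $|g-\langle g\rangle|\le2\eta_jL$. Finally, $\phi|_{\tau=0}$ evolves by $Y$. \hfill$\square$
\medskip

It remains to show that the double points account for all the volume growth. Denote by $\dd_v$ the derivative in the direction $v$, so that $\dd_vU$ has off-diagonal entries $v$ and $-\bar v$. Variation of constants gives $\dd_vM=M\int_0^LW^{-1}(\dd_vU)W\,d\tau$, and hence
\begin{equation}
\dd_v\Delta(z)=\int_0^L\tr\big[N(\tau,z)\,\dd_vU\big]d\tau .
\label{dDelta}
\end{equation}
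For any solution of
\begin{equation}
B_\tau=[U,B]+\dd_vU
\label{B}
\end{equation}
we have $(W^{-1}BW)_\tau=W^{-1}(\dd_vU)W$, so that $\dd_vM=B(L)M-MB(0)$. Thus $B$ is periodic if and only if $\dd_vM=[B(0),M]$.

Let $\Pi_kv$ be the finite collection made of the numbers $\dd_v\Delta(1/l)$, $l\le k$, and of the Taylor expansions of $\dd_vN$ modulo $(z-z_j)^{m_j}$, $j\le k$. Differentiating Eq.~(\ref{conj}) shows that $\dd_v\Delta$ is conserved and that
\[
\dd_{A_tv}N|_t=Y(\dd_vN|_0)Y^{-1}+\big[(\dd_vY)Y^{-1},N|_t\big].
\]
The last term vanishes modulo $(z-z_j)^{m_j}$. Therefore
\begin{equation}
\Pi_k|_t\,A_t=\hat A_t\,\Pi_k|_0 ,
\label{inter}
\end{equation}
where the finite-dimensional cocycle $\hat A_t$ fixes the numbers $\dd_v\Delta(1/l)$ and conjugates each expansion by $Y(t,z)$. We have derived Eq.~(\ref{inter}) for $v\in H^2$, and it extends to $H^1$ by continuity. The spaces $G_k=\ker\Pi_k$ are thus invariant and of finite codimension.

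For real $\zeta$ we have $N_{21}=-\bar N_{12}$. Equation~(\ref{dDelta}) then reads $\dd_w\Delta(\zeta)=\Omega(X_\zeta,w)$, with $X_\zeta=2iN_{12}(\tau,\zeta)$. Since both $\dd_w\Delta$ and $\Omega$ are conserved, $X_\zeta$ solves Eq.~(\ref{lin}). It is bounded in $H^1$ on $\mathcal K$. Moreover, the periodic matrix $B=N(\tau,\zeta)/(z-\zeta)$ solves Eq.~(\ref{B}) with $v=X_\zeta$, whence $\dd_vM(z)=[N(\zeta),N(z)]/(z-\zeta)$. This matrix is traceless and vanishes to order $m_j$ at each $z_j\neq\zeta$. If $\zeta$ is itself a double point, then $X_\zeta=0$. In both cases $X_\zeta\in G_k$. We let $E_k\subset G_k$ be the real span of $X_{1/l}$, $l\le k$.

The next statement is a periodic counterpart of Kaup's completeness of squared eigenfunctions \cite{Kaup}. It allows arbitrary degeneracies.

\medskip\noindent{\bf Lemma 3.} {\it Every $v\in\bigcap_kG_k$ lies in the $H^1$ closure of $\bigcup_kE_k$.}

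\smallskip\noindent{\it Proof.} By the Hahn-Banach theorem, it suffices to show that $\Omega(v,w)=0$ for each $w\in H^{-1}$ with $\Omega(X_{1/l},w)=0$ for all $l$. Define $\dd_w\Delta$ by Eq.~(\ref{dDelta}). The entire functions $\dd_v\Delta$ and $\dd_w\Delta$ vanish at all the points $1/l$, so they vanish identically. By assumption and by the symmetry $z\mapsto\bar z$, the matrix $\dd_vM=\dd_vN$ vanishes at each double point to at least the same order as $N$.

Near any point $z_*$ we can therefore write $N=(z-z_*)^rN_1$ and $\dd_vN=(z-z_*)^rN_2$, with $r\ge0$, $N_1$ and $N_2$ holomorphic, and $N_1(z_*)\ne0$. Differentiating $\tr N^2=\Delta^2/2-2$ gives $\tr(N_1N_2)=0$. Choose a constant traceless matrix $K$ with $\tr(KN_1)\ne0$ at $z_*$. Traceless $2\times2$ matrices satisfy $[[a,b],c]=2\tr(bc)\,a-2\tr(ac)\,b$, so
\begin{equation}
B(0)=\frac{[N_2,K]}{2\tr(KN_1)}
\label{B0}
\end{equation}
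solves $[B(0),M]=\dd_vM$. Hence Eq.~(\ref{B}) has a traceless periodic solution that is holomorphic near $z_*$. Where $N(z)\neq0$, two such solutions differ by a multiple of $N(\tau,z)$. Because $\dd_w\Delta=0$, the function
\[
h(z)=\int_0^L\tr(B\,\dd_wU)\,d\tau
\]
does not depend on this choice. It is therefore entire.

The function $N_{11}(z)$ is not identically zero, since $N_{11}(i\eta)\sim e^{\eta L}/2$ as $\eta\to+\infty$. Away from its zeros we may take $K=\sigma_3$, which gives $B(0)=[\dd_vN,\sigma_3]/(4N_{11})$. With this choice we see that $N_{11}h$ has exponential type. An entire quotient of functions of exponential type has order at most one, and so $h$ does.

For the same choice, the entries $b=B_{11}$, $b_+=B_{12}$ and $b_-=B_{21}$ satisfy $b(0)=0$ and
\[
b_\tau=ub_-+\bar ub_+,\qquad(\partial_\tau+2iz)b_+=v-2ub,\qquad(\partial_\tau-2iz)b_-=-\bar v-2\bar ub .
\]
On periodic $H^1$ functions, $(\partial_\tau\pm2iz)^{-1}$ has norm at most $1/(2|\eta|)$. The first equation bounds $\|b\|_{H^1}$ by a constant times $\|b_+\|_{H^1}+\|b_-\|_{H^1}$. Thus all three entries are $O(1/|z|)$ in $H^1$ as $z\to\infty$ on the four rays $|\xi|=|\eta|$. On these rays $\pm2iz(\partial_\tau\pm2iz)^{-1}$ tends strongly to the identity, so $2izb_+\to v$ and $2izb_-\to\bar v$ in $H^1$. It follows that
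\[
zh(z)=z\int_0^L(b_-w-b_+\bar w)\,d\tau\longrightarrow\Omega(v,w).
\]
By continuity, this limit is not affected by the isolated zeros of $N_{11}$. The Phragm\'en-Lindel\"of theorem in the four sectors of opening $\pi/2$ shows that $h$ is bounded. It is then constant and equal to zero, so $\Omega(v,w)=0$. \hfill$\square$
\medskip

To combine these invariant spaces we adapt the standard rescaling of triangular cocycles.

\medskip\noindent{\bf Lemma 4.} {\it Let $A_t$ be a measurable cocycle over an ergodic measure, with $A_1$, $A_1^{-1}$ and $F(A_1)$ uniformly bounded. Suppose that $A_t$ and its inverse are upper triangular for a measurable orthogonal splitting into finitely many blocks, at most one of which has infinite dimension. Then $\Phi(A)$ is at most the sum of the values of $\Phi$ for the diagonal blocks.}

\smallskip\noindent{\it Proof.} Let $l_0$ label the infinite block, or any block if there is none. For $0<\theta<1$, let $Z$ multiply block $l$ by $\theta^{l_0-l}$. Both $F(Z)$ and $F(Z^{-1})$ are finite constants, so conjugation by $Z$ does not change $\Phi$. For fixed $T$ we have $ZA_TZ^{-1}=A_T^{\rm diag}(1+Q)$, where $Q$ has bounded rank and norm at most $C_T\theta$. Hence $F(1+Q)\le C'_T\theta$, and
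\[
T\,\Phi(A)\le\int F(A_T^{\rm diag})\,dm+C'_T\theta .
\]
The function $F$ is additive over orthogonal sums. Let $\theta\to0$ and then $T\to\infty$. \hfill$\square$

\medskip\noindent{\it Proof of the Proposition.} By ergodicity, $\rho$ and the function $\Delta$ are constant almost everywhere. The double points lie in the discrete set $\Delta^2=4$, so the $z_j$ and $m_j$ are constant almost everywhere too, as are the dimensions of $E_k$ and $G_k^\perp$. Split
\[
H^1=E_k\oplus R_k\oplus J_k,\qquad R_k=G_k\cap E_k^\perp,\qquad J_k=G_k^\perp .
\]
The cocycle $A_t$ is upper triangular for this splitting, and only $R_k$ has infinite dimension. Lemma~4 gives $\Phi(A)\le\Phi(A^E)+\Phi(A^R)+\Phi(A^J)$, where the superscripts denote the diagonal blocks.

The space $E_k$ is spanned by bounded solutions of Eq.~(\ref{lin}), so $\Phi(A^E)=0$.

Let $P_k$ be the orthogonal projection on $R_k$, and let $\mathcal B$ be the operator that represents $\|v\|^2_{H^{1/4}}$ in the form $q_u$. Its trace is uniformly bounded on $\mathcal K$. Equation~(\ref{tail}) and the min-max principle give $F(A_1^R)\le C\tr(P_k\mathcal BP_k)$. The spaces $R_k$ decrease with $k$, and their intersection is zero by Lemma~3. Thus $P_k\to0$ strongly and $\tr(P_k\mathcal BP_k)\to0$. By dominated convergence, $\Phi(A^R)\le\int F(A_1^R)\,dm\to0$ as $k\to\infty$.

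The map $\Pi_k$ is injective on $J_k$, and by Eq.~(\ref{inter}) it intertwines $A_t^J$ with $\hat A_t$. By Poincar\'e recurrence, almost every orbit has a sequence of times $t\to\infty$ along which the inverse of $\Pi_k|_{J_k}$ stays bounded. Along this sequence $F(A_t^J)\le F(\hat A_t)+O(1)$, so $\Phi(A^J)\le\Phi(\hat A)$. On the expansions at $z_j$, the cocycle $\hat A_t$ is triangular in the powers of $z-z_j$. It has $m_j$ diagonal blocks, each equal to conjugation by $Y(t,z_j)$ on traceless matrices. As $\det Y=1$, the singular values of such a block are $\|Y\|^2$, $1$ and $\|Y\|^{-2}$, each counted twice over the reals. Its value of $F$ is therefore $4\log\|Y\|$. Lemmas 4, 2 and 1 now yield
\[
\Phi(A^J)\le4\sqrt\rho\,\sum_jm_j\eta_j\le L\rho^{3/2}.
\]
Letting $k\to\infty$ completes the proof. \hfill$\square$
\medskip

We turn to part (ii) of the Theorem. The intensity of an HSS solves $\rho[\alpha^2+(\delta-\rho)^2]=S^2$. When $S^2=\rho_0\alpha^2$ and $0<\delta\le\rho_0$, this equation has a root between $\delta$ and $\delta+\alpha\sqrt{\rho_0/\delta}$. The linearization about this state has the eigenvalues
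\[
-\alpha\pm\big[\rho^2-(\delta+k^2/2-2\rho)^2\big]^{1/2},\qquad k\in(2\pi/L)\mathbb Z .
\]
Let $\mu_k\ge0$ be the real part of the square root. The number of nonzero $\mu_k$ stays bounded as $\alpha\to0$, and infinitely many eigenvalues have real part $-\alpha$. For all $n$ beyond a fixed number we thus have $\Lambda_n=\sum_k\mu_k-n\alpha$. Consequently
\[
\liminf_{\alpha\to0}\alpha D_{YK}\ge\sum_k|k|\,(\delta-k^2/4)_+^{1/2}.
\]
The summand consists of two unimodal lobes, each of height $\delta$ and area $4\delta^{3/2}/3$. For each lobe, the sum differs from $L/2\pi$ times the area by at most the height. This proves Eq.~(\ref{lower}).

In practice, the first bound of Eq.~(\ref{upper}) involves only the length, the losses and the intracavity power as a function of the slow time. It requires no resolution of the field along $\tau$. In the common units where the losses equal one, the pump is $f=S/\alpha^{3/2}$ and the length is $\ell=L\sqrt\alpha$. Equation~(\ref{law}) then says that $D_{\max}$ is of order $\ell f^3$ when $f\to\infty$ at any fixed, sufficiently large $\ell f$. The result has three limitations. The threshold $\alpha_0$ comes from a compactness argument and depends on $L$, so we claim nothing for $L\to\infty$ at fixed losses, or for the value $\alpha=0.16$ simulated in \cite{Liu}. The lower bound is realized by an unstable HSS of the global attractor, and a typical chaotic trajectory may have a smaller dimension. Finally, the optimal constant between $4/(3\pi)$ and $1$ is not determined.

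In conclusion, we have proved that in the low-loss limit the Yorke-Kaplan dimension of every solution of the Lugiato-Lefever equation obeys a bound linear in the cavity length, with slope $S^3/\alpha^4$ at all detunings. The same bound holds for the fractal dimension of the global attractor. The resonant homogeneous state shows that, for the Yorke-Kaplan dimension, this slope is correct up to a factor of at most $3\pi/4$. The bound is extensive because the complex double points, which carry all the exponential instability of the lossless dynamics, have a total height limited by the stored energy, however strongly the field concentrates into pulses.

\begin{thebibliography}{99}
\bibitem{Chembo} Y. K. Chembo, D. V. Strekalov, and N. Yu, Phys. Rev. Lett. {\bf 104}, 103902 (2010).
\bibitem{Anderson} M. Anderson, F. Leo, S. Coen, M. Erkintalo, and S. G. Murdoch, Optica {\bf 3}, 1071 (2016).
\bibitem{Liu} Z. Liu, M. Ouali, S. Coulibaly, M. G. Clerc, M. Taki, and M. Tlidi, Opt. Lett. {\bf 42}, 1063 (2017); arXiv:1701.06023.
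\bibitem{LL} L. A. Lugiato and R. Lefever, Phys. Rev. Lett. {\bf 58}, 2209 (1987).
\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. {\bf 87}, 287 (1982).
\bibitem{Coulibaly} S. Coulibaly {\it et al.}, Phys. Rev. X {\bf 9}, 011054 (2019); arXiv:1901.02833.
\bibitem{Ghidaglia} J.-M. Ghidaglia, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 5}, 365 (1988).
\bibitem{Wang} X. Wang, Physica D {\bf 88}, 167 (1995).
\bibitem{Goubet} O. Goubet, Appl. Anal. {\bf 60}, 99 (1996).
\bibitem{IKZ} A. A. Ilyin, A. G. Kostianko, and S. V. Zelik, arXiv:2409.18801.
\bibitem{EFM} N. Ercolani, M. G. Forest, and D. W. McLaughlin, Physica D {\bf 43}, 349 (1990).
\bibitem{LiMcL} Y. Li and D. W. McLaughlin, Commun. Math. Phys. {\bf 162}, 175 (1994).
\bibitem{McLO} D. W. McLaughlin and E. A. Overman II, in {\it Surveys in Applied Mathematics}, Vol.~1 (Plenum, New York, 1995), p.~83.
\bibitem{Temam} R. Temam, {\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed. (Springer, New York, 1997), Chap.~V.
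\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP {\bf 34}, 62 (1972).
\bibitem{Schreiber} S. J. Schreiber, J. Differential Equations {\bf 148}, 334 (1998).
\bibitem{SturmanStark} R. Sturman and J. Stark, Nonlinearity {\bf 13}, 113 (2000).
\bibitem{CI} V. V. Chepyzhov and A. A. Ilyin, Discrete Contin. Dyn. Syst. {\bf 10}, 117 (2004).
\bibitem{MatveevSalle} V. B. Matveev and M. A. Salle, {\it Darboux Transformations and Solitons} (Springer, Berlin, 1991).
\bibitem{Kaup} D. J. Kaup, J. Math. Anal. Appl. {\bf 54}, 849 (1976).
\end{thebibliography}

\end{document}
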